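\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\p}{\mathfrak{p}}

\title{A short proof of the bounds for elimination of unknowns\\ in systems of differential-algebraic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To eliminate unknowns from a system of differential-algebraic equations (DAEs), one can differentiate the system many times and then apply polynomial elimination. Ovchinnikov, Pogudin, and Vo gave explicit bounds for the number of differentiations that suffice.

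This paper gives a short proof of all three of their upper bounds, with a slightly smaller exponent in two of them. The question is recast as a bound for an order of vanishing along a formal arc, and this order is estimated using norms under a generic linear projection. The proof needs only basic commutative algebra. In particular, it uses no effective Nullstellensatz.
\end{abstract}

\section{Introduction}

Let $F(\bm{x},\bm{y})=0$ be a system of DAEs in two groups of unknown functions. The elimination problem asks whether the system implies a nontrivial equation in $\bm{y}$ alone and, in its full form, asks for all such equations up to a given order. Ritt~\cite{Ritt} proposed a method with two steps:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item \emph{Prolongation}: add to $F$ its derivatives of orders $1,\ldots,B$.
\item \emph{Relaxation}: regard all derivatives of the unknowns as independent variables, and eliminate $\bm{x},\bm{x}',\ldots$ from the resulting polynomial system.
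\end{enumerate}
The method works for large $B$, and Ritt asked how to find such a $B$. Ovchinnikov, Pogudin, and Vo~\cite{OPV} proved that, for $d\geqslant 2$, one can take
\[
B=d^{(n-m+1)2^{m+1}},
\]
where
\begin{itemize}[itemsep=0pt]
\item $n$ is the number of variables $x_i^{(j)}$ of the polynomial ring in which $F$ is written,
\item $d$ is the degree of $F$ in these variables,
\item $m$ is the dimension of the variety defined by $F$ over the field of rational functions in $\bm{y},\bm{y}',\ldots$.
\end{itemize}
They also obtained a smaller bound for radical ideals and a bound for full elimination.

Their proof transfers ideal memberships through intersections, products, and radicals of ideals. To do so, it uses Jelonek's bounds for Noether exponents~\cite{Jelonek} and Pogudin's theorem on derivatives of products of ideals~\cite{Pogudin}. It also relies on Pierce's theorem on extending derivations~\cite{Pierce} and on a lemma of Jeronimo and Sabia on equidimensional decomposition~\cite{JS}.

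The proof given here uses none of these results and none of the lemmas of~\cite{OPV}. It rests on three lemmas, which are proved in full. It yields all three bounds under the original hypotheses (Theorems~\ref{th:general}--\ref{th:full}), with $n-m$ in place of $n-m+1$. The lower bound and the randomized algorithm of~\cite{OPV} are not revisited.

\subsection*{Outline of the approach}
\begin{enumerate}[itemsep=1pt]
\item A zero of the $B$-th prolongation of $F$ is the sequence of derivatives at $t=0$ of a power series arc $\xi(t)$ on which $F$ vanishes to order $v(F)>B$. So it is enough to bound $v(F)$ for the zeros that $B$ differentiations are supposed to rule out. Since $v$ is a valuation, products and intersections of ideals cause no difficulty.
\item Cutting a variety of degree $D$ by a hypersurface of degree $e$ divides its order of contact with $\xi$ by at most $De$ (Lemma~\ref{lem:cut}). This is read off from the factorization of a norm.
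\item Starting from the whole space, we cut by elements of $F$ until we reach an irreducible subvariety of $V(F)$.
\item We then continue to cut, now by derivatives. Unless the generic point of the current variety extends to a solution of the system, one of its equations has a derivative of degree at most $D$ that lowers the dimension (Lemma~\ref{lem:derivative}). Differentiation lowers $v$ by at most $1$.
\end{enumerate}

\subsection*{Related results}
\begin{itemize}[itemsep=1pt]
\item \textbf{Bounds for DAEs.} Earlier work on Ritt's question and on its special case, the consistency problem, includes~\cite{Grigoriev,GKOS,DJS,GKO}. The closest work is~\cite{OPV}. From it I keep the induction on dimension, which already appears in~\cite{HP,DJS}, the function~\eqref{eq:b}, and the key observation that an equation of degree at most $D$ lowers the dimension. Lemma~\ref{lem:derivative} is a direct proof of what is needed from \cite[Lemmas~1--4]{OPV}. It uses the minimal polynomials from the proof of \cite[Lemma~3]{OPV} and the extension of derivations familiar from~\cite{PP}. Power series arcs occur in~\cite{OPV} in the proof of the lower bound.
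\item \textbf{Zero estimates.} Measuring the contact of an arc with a variety by a Chow form, and then cutting the variety by derivatives, is Nesterenko's method for trajectories of vector fields~\cite{Nesterenko}; see~\cite{BS} for a recent variant. Lemmas~\ref{lem:norm} and~\ref{lem:cut} are an affine, non-archimedean form of his estimates \cite[Chapter~3, Propositions~4.7, 4.11, and~4.13]{NP}. What this paper adds is their application to Ritt's question, where no vector field is given, with a short proof of the form required.
\item \textbf{\L ojasiewicz inequalities.} The descent in Proposition~\ref{prop:any} follows the pattern of Brownawell's proof of a \L ojasiewicz inequality~\cite{Brownawell}; see also~\cite{JKS}.
\end{itemize}

\section{Preliminaries and main results}

\subsection{Differential algebra and commutative algebra}\label{sec:prelim}

All fields have characteristic zero, and differential rings have one derivation. The notation is that of~\cite{OPV}.

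\begin{definition}
Let $K$ be a differential field, $\bm{x}=(x_1,\ldots,x_s)$, and $\bm{\alpha}\in\mathbb{Z}_{\geqslant0}^s$.
\begin{itemize}[itemsep=0pt]
\item $K[\bm{x}_{\bm\infty}]$ is the differential ring of polynomials in all $x_i^{(j)}$, and $K(\bm{x}_{\bm\infty})$ is its field of fractions.
\item $K[\bm{x}_{\bm\alpha}]$ is the polynomial ring in the $|\bm\alpha|=\alpha_1+\ldots+\alpha_s$ variables $x_i^{(j)}$ with $j<\alpha_i$.
\item For $h\leqslant\infty$, $\langle F\rangle^{(h)}$ is the ideal of $K[\bm{x}_{\bm\infty}]$ generated by the derivatives of order at most $h$ of the elements of $F$. By the Leibniz rule, it depends only on the ideal $\langle F\rangle$.
\item The dimension and degree of a radical ideal of $K[\bm{x}_{\bm\alpha}]$ are those of its zero set over an algebraically closed field. Degrees are summed over irreducible components.
\end{itemize}
\end{definition}

Besides Hilbert's Nullstellensatz and the basic properties of field extensions and integral extensions, we use the following standard facts (see~\cite{Eisenbud} for (F1), (F2), (F4), and \cite[Lemma~2]{Heintz} for (F3)).
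\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item If $P$ is a prime ideal of a polynomial ring over a field and $g\notin P$, then every minimal prime of $P+\langle g\rangle$ has dimension $\dim P-1$.
\item If $m+1$ linear forms have no common zero on a projective variety of dimension $m$ and degree $D$, then its homogeneous coordinate ring is a finite graded module of rank $D$ over the polynomial ring in these forms (Noether normalization).
\item The closure of the image of an affine variety $V$ under a linear map has degree at most $\deg V$.
\item The Puiseux series over an algebraically closed field form an algebraically closed field.
\end{enumerate}

\subsection{Main result}

Let $k$ be a differential field, and let $\bm{x}$ and $\bm{y}$ be tuples of differential indeterminates. We assume that $\langle F\rangle$ is neither the zero ideal nor the unit ideal, since otherwise no differentiation is needed. For $D\geqslant1$, set
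\begin{equation}\label{eq:b}
b(m,D):=\sum_{i=0}^m D^{2(2^i-1)},\qquad\text{so that}\quad b(0,D)=1,\quad b(m,D)=1+D^2\,b(m-1,D^2).
\end{equation}
Also set $b(m,0):=0$.

\begin{theorem}[Elimination]\label{th:general}
Let $F\subset k(\bm{y}_{\bm\infty})[\bm{x}_{\bm\alpha}]$. Then
\begin{equation}\label{eq:elim}
\langle F\rangle^{(\infty)}\cap k[\bm{y}_{\bm\infty}]=\{0\}\iff\langle F\rangle^{(B)}\cap k[\bm{y}_{\bm\infty}]=\{0\},
\end{equation}
where $n=|\bm\alpha|$, $d=\max_{f\in F}\deg_{\bm{x}}f$, $m=\dim\langle F\rangle$ in $k(\bm{y}_{\bm\infty})[\bm{x}_{\bm\alpha}]$, and
\begin{equation}\label{eq:B}
B=\begin{cases}d^{(n-m)2^{m+1}},& d\geqslant2,\\ m+1,& d=1.\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}[Elimination for radical ideals]\label{th:radical}
In Theorem~\ref{th:general}, suppose that $\langle F\rangle$ is radical, and let $D_j$ be the sum of the degrees of its minimal primes of dimension $j$. Then~\eqref{eq:elim} holds with
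\[
B=\sum_{j=0}^m b(j,D_j)=\sum_{0\leqslant i\leqslant j\leqslant m}D_j^{2(2^i-1)}\qquad(\text{with }0^0=0).
\]
\end{theorem}

\begin{theorem}[Full elimination]\label{th:full}
Let $F\subset k[\bm{x}_{\bm\alpha},\bm{y}_{\bm\beta}]$. Then
\[
\sqrt{\langle F\rangle^{(\infty)}}\cap k[\bm{y}_{\bm\beta}]=\sqrt{\langle F\rangle^{(B)}}\cap k[\bm{y}_{\bm\beta}],
\]
where $B$ is given by~\eqref{eq:B} with $n=|\bm\alpha|+|\bm\beta|$, $d=\max_{f\in F}\deg f$, and $m=\dim\langle F\rangle$ in $k[\bm{x}_{\bm\alpha},\bm{y}_{\bm\beta}]$.
\end{theorem}

Each statement remains true if $B$ is increased, so these theorems contain \cite[Theorems~1--3]{OPV}.

\begin{remark}\label{rem:refined}
Let $d_0$ be the least degree of a nonzero element of $F$, and let $\Delta_i=d_0d^{n-i-1}$. In Theorems~\ref{th:general} and~\ref{th:full}, one can also take
\[
B=\max\big\{\Delta_i\,b(i,\Delta_i)\;\big|\;\max(0,n-|F|)\leqslant i\leqslant m\big\}.
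\]
This is justified after Proposition~\ref{prop:any}. It implies the refined bound in the remark following \cite[Theorem~3]{OPV}, namely $d_0d^{\min(n,|F|)-1}\sum_{i=0}^m b(i,\Delta_i)$.
\end{remark}

\section{Example}

A system of the kind considered in~\cite{GKOS} shows how arcs enter the problem.

\begin{example}
Let $d\geqslant2$ and
\[
F=\{x_1'-1,\ \ x_2-x_1^d,\ \ldots,\ x_s-x_{s-1}^d,\ \ x_s^d\}.
\]
This system is inconsistent, because it forces $x_1=0$ and $x_1'=1$. On the arc $x_i=t^{d^{i-1}}$, all elements of $F$ vanish to order at least $d^s$. So the derivatives of the arc at $t=0$ form a zero of $\langle F\rangle^{(d^s-1)}$. Here $n=s+1$, $m=0$, and $d_0=1$, so Remark~\ref{rem:refined} gives $B=d^s$. Hence exactly $d^s$ differentiations are needed.
\end{example}

\section{Proofs}

Section~\ref{sec:reduction} provides the equation by which we cut a variety and describes the result of a cut. Section~\ref{sec:orders} estimates the effect of a cut on orders of vanishing. Section~\ref{sec:main} deduces the theorems.

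Throughout, $K$ is a differential field and $R=K[\bm{x}_{\bm\alpha}]$. The $n=|\bm\alpha|$ variables of $R$ are also denoted by $\bm{z}=(z_1,\ldots,z_n)$.

\subsection{Dimension reduction}\label{sec:reduction}

\subsubsection{A derivative of small degree}

\begin{lemma}\label{lem:derivative}
Let $P\subset R$ be a prime ideal of degree $D$ with $\sqrt{P^{(\infty)}}\cap R\neq P$. Then there is $g\in P$ such that $g'\in R\setminus P$ and $\deg g'\leqslant D$.
\end{lemma}

\begin{proof}
Let $W$ be the set of variables $w$ of $R$ with $w'\in R$. Let $U\subset W$ be a maximal subset that is algebraically independent modulo $P$. For $w\in W\setminus U$, the prime ideal $P\cap K[U,w]$ is generated by an irreducible polynomial $g_w$ involving $w$, and so $\partial g_w/\partial w\notin P$. We have $g_w'\in R$, and $\deg g_w'\leqslant\deg g_w\leqslant D$ by (F3). It remains to show that some $g_w'$ is not in $P$.

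Suppose that all $g_w'$ are in $P$. Let $E=\Frac(R/P)$, and denote images in $E$ by bars. Since $U$ extends to a transcendence basis of $E$ over $K$, the derivation of $K$ extends to a derivation $\delta$ of $E$ with $\delta\bar u=\overline{u'}$ for all $u\in U$. For $w\in W\setminus U$, the chain rule gives
\[
0=\delta(\overline{g_w})-\overline{g_w'}=\overline{\partial g_w/\partial w}\cdot\big(\delta\bar w-\overline{w'}\big).
\]
Thus $\delta\bar w=\overline{w'}$ for all $w\in W$. So the differential $K$-homomorphism $K[\bm{x}_{\bm\infty}]\to E$ with $x_i\mapsto\bar x_i$ (and $x_i\mapsto0$ if $\alpha_i=0$) restricts on $R$ to reduction modulo $P$. Its kernel is a prime differential ideal that meets $R$ in $P$. This contradicts $\sqrt{P^{(\infty)}}\cap R\neq P$.
\end{proof}

\subsubsection{Norms under a generic projection}

For $1\leqslant i\leqslant n+1$, let $\lambda_i=(\lambda_{i1},\ldots,\lambda_{in})$ be new indeterminates, and set
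\[
K_\lambda:=K(\lambda_1,\ldots,\lambda_{n+1}),\qquad \ell_i:=\lambda_{i1}z_1+\ldots+\lambda_{in}z_n,\qquad \pi_m:=(\ell_1,\ldots,\ell_m).
\]
Zero sets $V(\cdot)$ are taken over an algebraically closed field $\Omega\supset K_\lambda$, which will be chosen in Section~\ref{sec:orders}. The polynomial $H_P$ below is the equation of the hypersurface $\pi_{m+1}(V(P))$.

\begin{lemma}\label{lem:norm}
To each prime $P\subset R$, of dimension $m$ and degree $D$, one can attach an irreducible polynomial $H_P\in K_\lambda[T_1,\ldots,T_{m+1}]$ of degree $D$ and, for each $g\in R\setminus P$, a nonzero polynomial $N_{P,g}\in K_\lambda[T_1,\ldots,T_m]$ of degree at most $D\deg g$, so that:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $H_P(\ell_1,\ldots,\ell_{m+1})\in P\cdot K_\lambda[\bm{z}]$.
\item For each $a\in\Omega^m$, the fiber $V(P)\cap\pi_m^{-1}(a)$ is finite. It contains points $\eta_1,\ldots,\eta_D$, not necessarily distinct, with coordinates integral over $K_\lambda[a]$, such that
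\[
H_P(a,T)=\prod_{j=1}^D\big(T-\ell_{m+1}(\eta_j)\big)\qquad\text{and}\qquad N_{P,g}(a)=\prod_{j=1}^D g(\eta_j).
\]
\item $N_{P,g}=c\prod_Q H_Q^{n_Q}$ with $c\in K_\lambda^*$ and $n_Q\in\mathbb{Z}_{\geqslant0}$, where $Q$ runs over the minimal primes of $P+\langle g\rangle$ in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $P\cdot K_\lambda[\bm{z}]$ is prime, of dimension $m$ and degree $D$. The projective closure of $V(P)$ meets the hyperplane at infinity $z_0=0$ in a set of dimension $m-1$ defined over $K$, on which the generic forms $\ell_1,\ldots,\ell_m$ have no common zero. Apply (F2) to $z_0,\ell_1,\ldots,\ell_m$ and set $z_0=1$. This shows that the domain $A=K_\lambda[\bm{z}]/P\cdot K_\lambda[\bm{z}]$ is finite of rank $D$ over $S=K_\lambda[T_1,\ldots,T_m]$, where $T_i$ is identified with $\ell_i$ for $i\leqslant m$. In particular, the fibers in (b) are finite.

Let $\sigma_1,\ldots,\sigma_D$ be the $S$-embeddings of $A$ into the integral closure $\widetilde S$ of $S$ in an algebraic closure of $\Frac S$. Define
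\[
H_P:=\prod_{j=1}^D\big(T_{m+1}-\sigma_j(\ell_{m+1})\big),\qquad N_{P,g}:=\prod_{j=1}^D\sigma_j(g)\neq0.
\]
Since $S$ is integrally closed, these norms lie in $S[T_{m+1}]$ and $S$, respectively. They are obtained by setting $z_0=1$ in the norms of forms of degrees $1$ and $\deg g$ in the graded extension given by (F2). So their degrees are at most $D$ and $D\deg g$.

The extension $S\subset A$ is already defined over $K(\lambda_1,\ldots,\lambda_m)$, so the form $\ell_{m+1}$, whose coefficients are new indeterminates, separates the $D$ distinct points $\sigma_j(\bm{z})$. Hence $H_P$ is the minimal polynomial of $\ell_{m+1}\in A$ over $S$. It is therefore irreducible of degree $D$ and satisfies (a).

For (b), extend the homomorphism $S\to\Omega$, $T_i\mapsto a_i$, to the integral extension $\widetilde S$, and let $\eta_j$ be the image of $\sigma_j(\bm{z})$.

For (c), suppose that $N_{P,g}(a)=0$. By (b), $a=\pi_m(\eta)$ for some $\eta\in V(P)$ with $g(\eta)=0$. This point lies on some $V(Q)$. Since $\dim Q=m-1$ by (F1), part (a) for $Q$ gives $H_Q(a)=0$. By the Nullstellensatz, $N_{P,g}$ divides a power of $\prod_Q H_Q$, and the $H_Q$ are irreducible.
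\end{proof}

\subsection{Orders of vanishing and differentiation}\label{sec:orders}

\subsubsection{The arc of a prime ideal}

Fix a prime ideal $\p\subset K[\bm{x}_{\bm\infty}]$, not necessarily differential, and let $L=\Frac(K[\bm{x}_{\bm\infty}]/\p)$. By the Leibniz rule, the Taylor map
\[
\tau\colon K[\bm{x}_{\bm\infty}]\to L[[t]],\qquad \tau(g)=\sum_{j\geqslant0}\big(g^{(j)}\bmod\p\big)\frac{t^j}{j!},
\]
is a ring homomorphism. Set
\[
v(g):=\ord_t\tau(g)=\min\{j\mid g^{(j)}\notin\p\}\in\mathbb{Z}_{\geqslant0}\cup\{\infty\},\qquad v(F):=\min_{g\in F}v(g).
\]
Then $v(\langle F\rangle)=v(F)$, and
\begin{equation}\label{eq:v}
v(gh)=v(g)+v(h),\qquad v(g')\geqslant v(g)-1,\qquad \langle F\rangle^{(B)}\subset\p\iff v(F)>B.
\end{equation}

Let $\Omega$ be the field of Puiseux series in $t$ over the algebraic closure of $L(\lambda_1,\ldots,\lambda_{n+1})$, with its valuation $\ord$. Embed $K_\lambda$ in $\Omega$ by applying $\tau$ to $K$ and fixing the $\lambda_{ij}$. Every nonzero element of $K_\lambda$ then has order $0$, because a nonzero element of $K[\lambda_1,\ldots,\lambda_{n+1}]$ remains nonzero at $t=0$. With this embedding,
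\[
v(g)=\ord g(\xi)\quad\text{for all }g\in R,\qquad\text{where }\xi:=\tau(\bm{z})\in L[[t]]^n.
\]

\subsubsection{Cutting by a hypersurface}

For a prime $P\subset R$ of dimension $m$, define
\[
\rho(P):=\frac{\ord H_P(\pi_{m+1}(\xi))}{\deg P}\in[0,\infty].
\]
By~\eqref{eq:mean} below, $\rho(P)$ is the mean order of contact of $\xi$ with the points in which $V(P)$ meets a generic linear space through $\xi$.

\begin{lemma}\label{lem:cut}
Let $P\subset R$ be a prime ideal of dimension $m$ and degree $D$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $v(P)/D\leqslant\rho(P)\leqslant v(P)$.
\item Let $g\in R\setminus P$ have degree at most $e$, where $e\geqslant1$, and suppose that $\theta:=\min\big(\rho(P),\,v(g)/D\big)>0$. Then there is a prime $Q\supset P+\langle g\rangle$ of $R$ with
\[
\dim Q=m-1,\qquad\deg Q\leqslant eD,\qquad\rho(Q)\geqslant\theta/e.
\]
\end{enumerate}
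\end{lemma}

\begin{proof}
Let $\eta_1,\ldots,\eta_D$ be the points given by Lemma~\ref{lem:norm}(b) for $a=\pi_m(\xi)$, and let $\varepsilon_j$ be the least order of a coordinate of $\xi-\eta_j$. The coordinates of $\eta_j$ are integral over $K_\lambda[a]$, so they have nonnegative order. Therefore
\begin{equation}\label{eq:lip}
\ord\big(h(\xi)-h(\eta_j)\big)\geqslant\varepsilon_j\geqslant0\quad\text{for all }h\in R.
\end{equation}
The finite set $V(P)\cap\pi_m^{-1}(a)$ is defined over the field of Puiseux series with coefficients algebraic over $L(\lambda_1,\ldots,\lambda_m)$. By (F4), the coordinates of $\eta_j$ lie in this field. The entries of $\lambda_{m+1}$ are linearly independent over its coefficient field, so no cancellation occurs in $\ell_{m+1}(\xi-\eta_j)$, and this element has order $\varepsilon_j$. The product formula for $H_P$ now gives
\begin{equation}\label{eq:mean}
D\rho(P)=\varepsilon_1+\ldots+\varepsilon_D.
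\end{equation}

(a) Lemma~\ref{lem:norm}(a) gives $v(P)\leqslant D\rho(P)$. For $h\in P$, we have $h(\eta_j)=0$, so $v(h)\geqslant\varepsilon_j$ for all $j$ by~\eqref{eq:lip}. Hence $v(P)\geqslant\rho(P)$ by~\eqref{eq:mean}.

(b) By the product formula for $N_{P,g}$, \eqref{eq:lip}, and~\eqref{eq:mean},
\[
\ord N_{P,g}(a)=\sum_{j=1}^D\ord g(\eta_j)\geqslant\sum_{j=1}^D\min\big(\varepsilon_j,v(g)\big)\geqslant\min\Big(\sum_{j=1}^D\varepsilon_j,\;v(g)\Big)=D\theta.
\]
Taking orders at $a$ and degrees in Lemma~\ref{lem:norm}(c), we get
\[
\sum_Q n_Q\deg Q\cdot\rho(Q)\geqslant D\theta>0\qquad\text{and}\qquad\sum_Q n_Q\deg Q\leqslant eD,
\]
where the sums are over the $Q$ with $n_Q>0$. So there is at least one such $Q$, and the one with the largest $\rho(Q)$ has the required properties.
\end{proof}

\subsection{Proofs of the main results}\label{sec:main}

We keep $\p$, $v$, and $\rho$ as in Section~\ref{sec:orders}. Say that $F\subset R$ \emph{excludes} $\p$ if
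\[
\sqrt{\langle F\rangle^{(\infty)}}\cap R\not\subset\p.
\]
If $F$ excludes $\p$, then so does every subset of $R$ containing $F$. We will bound $v(F)$ for all $F$ that exclude $\p$.

\subsubsection{Prime ideals}

\begin{proposition}\label{prop:prime}
If a prime $P\subset R$ of dimension $m$ and degree $D$ excludes $\p$, then $v(P)\leqslant b(m,D)$.
\end{proposition}

\begin{proof}
We use induction on $m$. Since $b(m,D)\geqslant1$, we may assume that $v(P)>1$. Then $P\subset\p$, so $\sqrt{P^{(\infty)}}\cap R\neq P$. Let $g$ be given by Lemma~\ref{lem:derivative}. By~\eqref{eq:v} and Lemma~\ref{lem:cut}(a), both $v(g')/D$ and $\rho(P)$ are at least $(v(P)-1)/D>0$. Lemma~\ref{lem:cut}, applied to $g'$ with $e=D$, gives a prime $Q\supset P$ with
\[
\dim Q=m-1,\qquad\deg Q\leqslant D^2,\qquad v(Q)\geqslant\rho(Q)\geqslant\frac{v(P)-1}{D^2}.
\]
For $m=0$ this is impossible, which settles the base case. For $m\geqslant1$, the prime $Q$ excludes $\p$, so the inductive hypothesis and~\eqref{eq:b} give
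\[
v(P)\leqslant1+D^2\,b(m-1,D^2)=b(m,D).\qedhere
\]
\end{proof}

\subsubsection{Radical ideals}

\begin{proposition}\label{prop:radical}
Let $I\subset R$ be a radical ideal of dimension $m$ that excludes $\p$, and let $D_j$ be the sum of the degrees of its minimal primes of dimension $j$. Then $v(I)\leqslant\sum_{j=0}^m b(j,D_j)$.
\end{proposition}

\begin{proof}
The ideal $I$ contains the product of its minimal primes $P$, so $v(I)\leqslant\sum_P v(P)$. Proposition~\ref{prop:prime} applies to each $P$.

For $j\geqslant1$ and $p,q\geqslant1$, we have $b(j,p)+b(j,q)\leqslant b(j,p+q)$, because the term $2pq$ in $(p+q)^2$ makes up for the extra constant term. So the primes of dimension $j\geqslant1$ contribute at most $b(j,D_j)$ to the sum. The primes of dimension $0$ are maximal, so at most one of them lies in $\p$, and the others have $v(P)=0$. Together they contribute at most $b(0,D_0)$.
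\end{proof}

\subsubsection{Arbitrary ideals}

\begin{proposition}\label{prop:any}
Let $F\subset R$ consist of polynomials of degree at most $d$, where $d\geqslant1$, and let $m=\dim\langle F\rangle\geqslant0$. If $F$ excludes $\p$, then
\[
v(F)\leqslant\max_{0\leqslant i\leqslant m}d^{n-i}\,b(i,d^{n-i}).
\]
\end{proposition}

\begin{proof}
We may assume that $v(F)>0$. We construct primes $P_0\subset P_1\subset\ldots$ of $R$ with
\[
\dim P_c=n-c,\qquad\deg P_c\leqslant d^c,\qquad\rho(P_c)\geqslant v(F)/d^c.
\]
Start with $P_0=\langle0\rangle$, for which $\rho(P_0)=\infty$ by Lemma~\ref{lem:cut}(a). If there is $g\in F\setminus P_c$, then Lemma~\ref{lem:cut}(b) applies with $e=d$ and $\theta\geqslant v(F)/d^c$, and it gives $P_{c+1}$.

The dimension drops at each step, so we reach a prime $P_c\supset F$. It excludes $\p$ and has dimension $i=n-c\leqslant m$. By Lemma~\ref{lem:cut}(a) and Proposition~\ref{prop:prime},
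\[
v(F)\leqslant d^c\rho(P_c)\leqslant d^c\,v(P_c)\leqslant d^c\,b(i,d^c).\qedhere
\]
\end{proof}

If the first cut is made by an element of degree $d_0$, then $d^c$ can be replaced by $d_0d^{c-1}$ for $c\geqslant1$ throughout this proof. Also $c\leqslant|F|$, since no element of $F$ is used twice. Thus $v(F)$ is at most the number in Remark~\ref{rem:refined}, and the argument below applies to that number as well.

\subsubsection{Bounds for elimination}

\begin{proof}[Proof of Theorems~\ref{th:general}, \ref{th:radical}, and~\ref{th:full}]
Let $F\subset R$ generate a nonzero proper ideal, so that $0\leqslant m<n$. We first check that the bound in Proposition~\ref{prop:any} is at most~\eqref{eq:B}. For $d=1$, it equals $m+1$. For $d\geqslant2$ and $i\leqslant m$, put $\Delta=d^{n-i}\geqslant2$. Then
\[
\Delta\,b(i,\Delta)=\sum_{j=0}^i\Delta^{2^{j+1}-1}\leqslant\Delta^{2^{i+1}}=d^{(n-i)2^{i+1}}\leqslant d^{(n-m)2^{m+1}},
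\]
where the last step uses $n-i\leqslant(n-m)2^{m-i}$.

Now let $B$ be given by~\eqref{eq:B} or, if $\langle F\rangle$ is radical, by the formula in Theorem~\ref{th:radical}. We claim that
\begin{equation}\label{eq:membership}
\sqrt{\langle F\rangle^{(\infty)}}\cap R=\sqrt{\langle F\rangle^{(B)}}\cap R.
\end{equation}
The inclusion $\supset$ is clear. Suppose that $f$ lies in the left side but not in the right side. Choose a prime $\p\supset\langle F\rangle^{(B)}$ of $K[\bm{x}_{\bm\infty}]$ with $f\notin\p$. Then $F$ excludes $\p$, and $v(F)>B$ by~\eqref{eq:v}. This contradicts Proposition~\ref{prop:any} or Proposition~\ref{prop:radical}, respectively.

For Theorems~\ref{th:general} and~\ref{th:radical}, take $K=k(\bm{y}_{\bm\infty})$. An ideal of $K[\bm{x}_{\bm\infty}]$ contains a nonzero element of $k[\bm{y}_{\bm\infty}]$ if and only if it contains $1$, so~\eqref{eq:membership} gives~\eqref{eq:elim}. For Theorem~\ref{th:full}, take $K=k$ and $R=k[\bm{x}_{\bm\alpha},\bm{y}_{\bm\beta}]$, and intersect~\eqref{eq:membership} with $k[\bm{y}_{\bm\beta}]$.
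\end{proof}

\end{document}
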